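# A short elementary proof of the column bound for polytopal totally unimodular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A totally unimodular matrix with $m$ rows, whose columns are distinct and lie on an affine hyperplane missing the origin, has at most $\lfloor (m+1)^2/4\rfloor$ columns if $m\ne5$, and at most $10$ if $m=5$. The known proofs, by Lee and by Nill, rest on Seymour's decomposition theory. We give a direct proof using linear algebra over $\mathbb F_2$ and no computation.

## 1. Introduction

A matrix is *totally unimodular* (TU) if all its minors lie in $\{0,\pm1\}$. Put

$$h(r)=\left\lfloor \frac{(r+1)^2}{4}\right\rfloor\quad(r\ne5),\qquad h(5)=10 .$$

**Theorem 1.** *Let $A$ be a TU matrix with $m$ rows and $n$ pairwise distinct columns. Suppose that some integral linear functional takes a positive odd value on every column. Then $n\le h(m)$.*

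The matrix is called *polytopal* when all these values are $1$. That case is the main theorem of Nill [6]. The bound is attained for every $m$, by matrices from complete bipartite graphs if $m\neq5$ and by a representation of the matroid $R_{10}$ if $m=5$; see [6].

We deduce Theorem 1 from a matroid version of Mantel's theorem [5]. Call a matroid *triangle-free* if it has no circuit with at most three elements. In particular, such a matroid is simple.

**Theorem 2.** *A triangle-free regular matroid of rank $r$ has at most $h(r)$ elements.*

**Previous work.** Heller [3] proved that a simple regular matroid of rank $r$ has at most $\binom{r+1}2$ elements. His bound has short direct proofs; see Bixby and Cunningham [2] and Schrijver [8, §21.3].

Nill's proof of the polytopal bound uses Seymour's decomposition theorem [9]. It treats network matrices, their transposes and four kinds of sums separately, and it uses a computer classification for $m\le6$. As recorded in [6], the bound and its extension to positive odd column sums also follow from Corollary 4.3 of Lee's earlier paper [4], which likewise relies on Seymour's decomposition results. Nill states as an open problem whether a direct argument is possible.

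**What is new.** The contribution is the proof; we claim no novelty for the bounds, and the triangle-free viewpoint is Lee's. The proof answers Nill's question. It uses no decomposition theorem, splitter theorem, excluded-minor characterization or classification, and it does not distinguish graphic from cographic matroids. Apart from basic definitions and linear algebra, the only fact we quote is that "lying on a common circuit" is a transitive relation [7, §4.1].

**The idea.** A classical proof of Mantel's theorem deletes two adjacent vertices. In a triangle-free graph the edges meeting them form a forest, so the rank $r$ drops by two at a cost of at most $r$ edges. We show that this persists in regular matroids, provided that what remains is connected: the deleted set is independent or has exactly six elements (Corollary 7). The second alternative accounts for $h(5)=10$. We find the set to delete by enlarging a connected flat, a device familiar from the theory of non-separating cocircuits [1].

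## 2. Preliminaries

Terminology follows Oxley [7]. We take *regular* to mean representable over both $\mathbb R$ and $\mathbb F_2$. This property is inherited by deletions and contractions.

**Proof that Theorem 2 implies Theorem 1.** A minor of $A$ is nonzero exactly when it is odd. So the columns of $A$ define the same matroid over $\mathbb R$ and over $\mathbb F_2$, and this matroid is regular. Reducing the functional modulo $2$ shows that every circuit has even size. A circuit of size two would consist of columns $u$ and $-u$, which positivity forbids. So the matroid is triangle-free. Its rank is at most $m$, and $h$ is increasing. ∎

From now on $M$ is a regular matroid with ground set $E$, and **its elements are labelled vectors over $\mathbb F_2$**. We write $\langle S\rangle$ for the span of $S$, $r(S)$ for its rank and $\sum S$ for its sum. Circuits are the minimal nonempty sets with sum zero. Two nonzero elements are *parallel* if they are equal as vectors. The contraction $M/S$ consists of the elements of $E\setminus S$, taken modulo $\langle S\rangle$. A *flat* is a set $F$ with $F=E\cap\langle F\rangle$.

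A set $F$ is *connected* if any two of its elements lie on a circuit contained in $F$. By transitivity, the union of two intersecting connected sets is connected.

The next two facts are standard. We include their proofs for completeness.

**Lemma 3.** *A regular matroid contains neither of the following configurations.*

- $F_7$: *a four-element circuit, together with the three vectors that are sums of two of its elements. Equivalently, all seven nonzero vectors of a $3$-dimensional space.*
- $F_7^*$: *four independent vectors, together with three distinct sums of three of them.*

*Proof.* These configurations have binary matrices $(I\mid N)$ and $(I\mid N^{\mathsf T})$, where

$$N=\begin{pmatrix}0&1&1&1\\1&0&1&1\\1&1&0&1\end{pmatrix}.$$

A real representation of either, put in the same standard form, gives a real $3\times4$ matrix whose minors vanish exactly when those of $N$ vanish modulo $2$. Scale its rows to make the last column all ones. The vanishing $2\times2$ minors force the two nonzero entries of each other column to be equal. After scaling columns, the matrix is therefore $N$. But the first three columns of $N$ have determinant $2$, which vanishes modulo $2$ and not over $\mathbb R$. ∎

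**Lemma 4** (Tutte [10]). *If $F$ is connected and $g\in F$, then $F-g$ is connected in $M$ or in $M/g$.*

*Proof.* Suppose that $F-g$ has at least two components in $M$. Any two elements of different components lie on a circuit $C\subseteq F$, which must contain $g$. So they lie on the circuit $C-g$ of $M/g$. Now apply transitivity. ∎

## 3. Classes over a connected set

For $F\subseteq E$, partition the elements outside $\langle F\rangle$ according to their cosets modulo $\langle F\rangle$. We call the parts the *classes over $F$*.

The two lemmas of this section concern classes over a connected set $F$, and their proofs start with the same reduction. Take a counterexample $(M,F)$ with $|F|$ minimum. In both lemmas it will satisfy $r(F)\ge2$, so every $g\in F$ is nonzero and lies in $\langle F-g\rangle$. Hence the classes over $F-g$, whether in $M$ or in $M/g$, are the same subsets of $E$ as the classes over $F$.

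By minimality, $F-g$ is not connected in $M$. Deleting one of two parallel elements preserves connectedness, so this fact and Lemma 4 give:

> **(R)** No two elements of $F$ are parallel. For every $g\in F$, the set $F-g$ is connected in $M/g$, so the conclusion of the lemma holds in $M/g$ for the same classes.

We also need to know what contracting $g$ does to a circuit $Z$ not containing it.

- If $g\notin\langle Z\rangle$, then $Z$ remains a circuit.
- If $0\ne g\in\langle Z\rangle$, then $g=\sum P=\sum Q$ for a partition of $Z$ into nonempty sets $P,Q$. In $M/g$ the only zero-sum subsets of $Z$ are $\emptyset,P,Q,Z$. We say that $g$ *splits* $Z$ into the circuits $P$ and $Q$.

**Lemma 5.** *A circuit contained in one class over a connected set $F$ has exactly two elements.*

*Proof.* Take a counterexample with $|F|$ minimum, and let $Z$ be the circuit. Summing modulo $\langle F\rangle$ shows that $|Z|$ is even. So $|Z|\ge4$ and $r(F)\ge r(Z)-1\ge2$.

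By (R), every $g\in F$ splits $Z$ into two circuits of size two. Thus $|Z|=4$, and every element of $F$ is one of the three sums of two elements of $Z$. Since $F$ is connected and has rank at least two, all three sums occur. This gives $F_7$, a contradiction. ∎

For the rest of this section, $F$ is connected, $X_1,X_2,X_3$ are three classes over $F$ **whose cosets sum to zero**, and $X=X_1\cup X_2\cup X_3$. Thus $r(F\cup X)=r(F)+2$.

Let $e\in X_k$. Since $e\notin\langle F\rangle$, the set $F$ is still connected in $M/e$, where the other two classes merge into one. Lemma 5 therefore gives:

> **(∗)** If $e\in X_k$, then every circuit of $M/e$ contained in $X\setminus X_k$ has two elements.

Call a circuit contained in $X$ *wide* if it has at least two elements in each $X_i$.

**Lemma 6.** *If $Z$ is a wide circuit, then $|Z|=6$, and every element of $X\setminus Z$ is parallel to an element of $Z$.*

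*Proof.* Take a counterexample with $|F|$ minimum. We have $r(F)\ge r(Z)-2\ge3$, so (R) applies.

*Step 1: every $g\in F\cap\langle Z\rangle$ splits $Z$ into two triples, each meeting all three classes.*

Let $g$ split $Z$ into $P$ and $Q$. Both have at least two elements, because no element of $X$ lies in $\langle F\rangle$. Hence in $M/g$ no element of $Q$ lies in the span of $P$. By (R), the circuit $P$ is not wide, so $|P\cap X_k|\le1$ for some $k$.

Choose $e\in Z\cap X_k$, taking $e\in P$ if possible. Whether $e\in P$ or $e\in Q$, the set $P\setminus\{e\}$ is a circuit of $(M/g)/e$ that avoids $X_k$. By (∗), applied in $M/g$, it has two elements. So $|P|\le3$, and likewise $|Q|\le3$.

Since $|Z|\ge6$, both sets have size three. In each of them the three cosets modulo $\langle F\rangle$ are nonzero and sum to zero, so they are distinct. This proves Step 1.

It follows that $|Z|=6$. Indeed, pick any $g\in F$, and use Step 1 if $g\in\langle Z\rangle$ and (R) otherwise. Write $Z\cap X_i=\{a_i,b_i\}$. By Step 1, every element of $F\cap\langle Z\rangle$ is one of the four vectors

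$$x_1+x_2+a_3,\qquad x_1\in\{a_1,b_1\},\quad x_2\in\{a_2,b_2\}.\tag{1}$$

Since we have a counterexample, some $p\in X\setminus Z$ is parallel to no element of $Z$. By symmetry we may assume $p\in X_1$.

*Step 2: $p\notin\langle Z\rangle$.*

Suppose otherwise, and let $e\in\{a_3,b_3\}$. In $M/e$ the five elements $a_1,b_1,a_2,b_2,p$ lie in the $4$-dimensional space $\langle Z\rangle/\langle e\rangle$. By (∗), two of them are parallel there. The first four are independent in $M/e$, so the choice of $p$ gives $p=z+e$ for some $z\in\{a_1,b_1,a_2,b_2\}$.

Using both choices of $e$, we get $z+a_3=z'+b_3$ with $z,z'\in\{a_1,b_1,a_2,b_2\}$. This is impossible in the six-element circuit $Z$.

*Step 3: a contraction of $M$ contains $F_7$.*

By Step 2, $p+a_1\in\langle F\rangle\setminus\langle Z\rangle$. So some element of $F$ lies outside $\langle Z\rangle$. It is spanned by the other elements of $F$, so there are at least two such elements.

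For each such element $g$, the set $Z$ is a wide circuit of $M/g$. By (R), $p$ is parallel in $M/g$ to an element of $Z$, necessarily one in $X_1$. So $g$ is $p+a_1$ or $p+b_1$. As $F$ has no parallel elements, it has exactly two elements outside $\langle Z\rangle$, namely

$$g=p+a_1,\qquad g'=p+b_1 .$$

Step 2 also gives $r(F)\ge r(Z\cup\{p\})-2=4$. Since $F$ is connected, $|F|\ge5$. So $F$ contains at least three of the four vectors (1).

Now contract $a_3$, $b_3$ and $g$. The set $\{a_1,b_1,a_2,b_2\}$ becomes a circuit, and $g'$ becomes $a_1+b_1$. The vectors (1) map two-to-one onto $a_1+a_2$ and $a_1+b_2$, so both of these occur as well. This gives $F_7$, a contradiction. ∎

**Corollary 7.** *If $M$ is triangle-free, then $X$ is independent or $|X|=6$.*

*Proof.* Let $Z\subseteq X$ be a circuit. If it is not wide, choose $k$ and $e\in X_k$ with $Z\cap X_k\subseteq\{e\}$. Then $Z\setminus\{e\}$ is dependent in $M/e$. By (∗), it contains two elements whose sum is $0$ or $e$, which contradicts triangle-freeness. So $Z$ is wide, and Lemma 6 gives $X=Z$ and $|X|=6$. ∎

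## 4. Proof of Theorem 2

**Rank at most four.** Take coordinates with respect to a basis of $M$. By triangle-freeness, every element outside the basis has at least three nonzero coordinates, and any two such elements differ in at least two coordinates. So there are no such elements if $r\le2$, and there is at most one if $r=3$. If $r=4$ and there were three, each would have exactly three nonzero coordinates, giving $F_7^*$. Hence $|E|\le h(r)$ for $r\le4$.

**A minimal counterexample.** Let $M$ be a counterexample of least rank $r$, so that $r\ge5$. The first values of $h$ are:

| $s$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $h(s)$ | 1 | 2 | 4 | 6 | 10 | 12 | 16 | 20 |

For $s\ge6$ we have $h(s+1)-h(s)=\lfloor s/2\rfloor+1\ge h(s)/s$. Together with the table, this shows that $h(s)/s$ is nondecreasing, and that

$$h(r-1)+2\le h(r),\qquad h(r-2)+6\le h(r),\qquad h(k)+h(r-k)\le h(r)\quad(0<k<r).$$

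By the minimality of $r$, these three inequalities give, respectively:

- **(a)** Deleting at most two elements does not lower the rank.
- **(b)** Deleting at most six elements does not lower the rank by two or more.
- **(c)** For every flat $F$ with $\emptyset\ne F\ne E$, the matroid $M/F$ has a circuit of size two or three.

For (c), note that $M/F$ has no loops. If it had no such circuit, the theorem would apply to both $M|F$ and $M/F$, giving $|E|\le h(r(F))+h(r-r(F))\le h(r)$.

**Choosing a flat.** Choose a nonempty connected flat $F$ that is maximal subject to $M/F$ having a circuit of size at least three. Equivalently, the condition is that the cosets of the classes over $F$ are linearly dependent. Such flats exist: for any element $e$, the matroid $M/e$ has no circuit of size two, so it has one of size three by (c).

We can enlarge $F$ as follows. Let $W$ be a circuit of $M/F$ with $|W|\le3$, and put $G=E\cap\langle F\cup W\rangle$. Since $W$ is independent in $M$, we have $\sum W=\sum I$ for a nonempty independent set $I\subseteq F$. Then $W\cup I$ is a circuit meeting $F$, so $F\cup W$ is connected. Every further element of $G$ forms a circuit with some elements of $F\cup W$. So $G$ is a connected flat, and the maximality of $F$ gives:

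- **(d)** The cosets of the classes over $G$ are linearly independent. In particular, deleting $j$ of these classes lowers the rank of $M$ by $j$.

**Some class over $F$ has at least two elements.** Suppose not. Then $M/F$ is simple, and by (c) it has a circuit $W$ of size three. Here $G=F\cup W$. A class over $G$ lies in four cosets of $\langle F\rangle$, with at most one element in each. It cannot have four elements, since these and $W$ would form $F_7$ in $M/F$. So every class over $G$ has at most three elements.

If there are at least two classes over $G$, then by (d), deleting two of them contradicts (b). Otherwise $|E\setminus F|\le6$ and $r(F)\le r-2$, which also contradicts (b).

**There are exactly three classes over $F$, and their cosets sum to zero.** Let $X_1$ be a class over $F$ with at least two elements. Taking $W$ to consist of two of them, we obtain (d) for $G=F\cup X_1$.

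Each class over $G$ is the union of one or two classes over $F$. If each were a single class over $F$, then by (d) the cosets of all classes over $F$ would be independent, contrary to the choice of $F$. So some class over $G$ is a union $X_2\cup X_3$ of two classes over $F$. The cosets of $X_1,X_2,X_3$ then sum to zero.

Suppose that there is another class over $G$. By (a) and (d) it has at least three elements, so it contains a class $Y$ over $F$ with $|Y|\ge2$. Modulo $\langle F\cup Y\rangle$, the cosets of $X_1,X_2,X_3$ are still nonzero and distinct, and they still sum to zero. This contradicts (d) for the flat $F\cup Y$.

**Counting.** We have shown that $X=E\setminus F$ equals $X_1\cup X_2\cup X_3$, and so $r(F)=r-2$. By (b), $|X|\ge7$. Corollary 7 now shows that $X$ is independent, so

$$7\le|X|\le r .$$

If $r\ge8$, then

$$|E|=|F|+|X|\le\left\lfloor\frac{(r-1)^2}{4}\right\rfloor+r=h(r).$$

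If $r=7$, then $|X|=7$, so the two smallest classes together have at most four elements. Deleting them leaves a matroid of rank six, and hence

$$|E|\le h(6)+4=h(7).$$

In both cases $M$ is not a counterexample. This proves Theorem 2, and with it Theorem 1. ∎
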